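\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,hyperref,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\e}{{\mathrm e}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\M}{\mathcal M}

\title{Global slow manifolds of the Michaelis--Menten reaction:\\ A complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Kristiansen and Szmolyan recently asked when the invariant manifold from infinity of the Michaelis--Menten reaction becomes, after blowup, a perturbation of a normally hyperbolic critical manifold. They treated generic exponential scalings of the irreversible reaction. We answer the question for arbitrary sequences of parameters: this happens if and only if $\min(k_2/k_{-1},\,k_1e_0/k_2)\to0$. The result settles all the boundary cases that they left open. We also classify the reversible reaction, both for the manifold from infinity and for curves that cross the physical domain. One polynomial chart gives existence in all regimes at once. Non-existence comes from an obstruction in the divergence of the vector field. This obstruction does not depend on the choice of blowups, and it covers flat blowups by monomials in the concentrations.
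\end{abstract}
\textit{Keywords:} GSPT, blow-up, slow manifolds, reaction kinetics, quasi-steady state
\newline
\textit{2020 Mathematics Subject Classification:} 34C45, 34E15, 92C45

\section{Introduction}

Geometric singular perturbation theory (GSPT) explains quasi-steady-state approximations (QSSA) by slow manifolds, which perturb from normally hyperbolic manifolds of equilibria \cite{fen}. When concentrations range over many orders of magnitude, such a manifold of equilibria may appear only after blowup \cite{dr,krs,flat}. It is then natural to ask for which parameters a suitable blowup exists.

We study this question for the reaction
\[
E+S\;\underset{k_{-1}}{\overset{k_1}{\rightleftharpoons}}\;C\;\underset{k_{-2}}{\overset{k_2}{\rightleftharpoons}}\;E+P.
\]
Mass action gives the planar vector field $X$ defined by
\begin{equation}\label{mm}
\dot s=-k_1es+k_{-1}c,\qquad \dot p=-k_{-2}ep+k_2c,\qquad e+c=e_0,\quad s+c+p=s_0.
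\end{equation}
All parameters are positive, except that $k_{-2}=0$ in the irreversible case. We write $K_S=k_{-1}/k_1$, $K=k_2/k_1$ and $K_M=K_S+K$.

The irreversible system has a distinguished orbit $\M$ from $s=\infty$ to the equilibrium \cite{ds,cs}. Using the tropical framework of \cite{ksar}, Kristiansen and Szmolyan \cite{KS} put
\begin{equation}\label{abc}
(K_S,e_0,K)=s_0\bigl(\e^{\alpha/\epsilon},\e^{\beta/\epsilon},\e^{\gamma/\epsilon}\bigr),\qquad s=s_0\e^{u/\epsilon},\quad c=e_0\e^{v/\epsilon},
\end{equation}
and let $\epsilon\to0$. Up to a constant factor, their system is the vector field
\begin{equation}\label{log}
X/\Sigma,\qquad \Sigma=e_0+c+K_S\frac cs+e_0\frac sc+s+K_M,
\end{equation}
written in the coordinates $(u,v)$. We call it the \emph{logarithmic system}. Their main result \cite[Theorem 3.1]{KS} gives a global slow manifold in the cases
\[
\text{(i) }\max(\alpha,\beta)<\gamma,\qquad \text{(ii) }\max(\beta,\gamma)<\alpha,\qquad \text{(iii1) }\gamma<\alpha<\beta.
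\]
In the case (iii2), $\alpha<\gamma<\beta$, their blowups lead to a region of regular flow, and they conclude that there is no global slow manifold.

Three questions remain. The boundaries between these cones, which contain the classical QSSA regimes, are left open in \cite{KS}. So is the reversible reaction. Finally, the negative result concerns one sequence of blowups, and a region of regular flow does not by itself exclude another. For instance, $\dot x=\epsilon$, $\dot y=-y$ has a slow manifold, although its flow is regular on the scale $x=\mathcal O(\epsilon)$. We therefore consider the following form of \cite[Problem 1]{KS}.

\begin{problem}
For which sequences of parameters does some sequence of blowups give \eqref{mm} a global slow manifold?
\end{problem}

\subsection{Summary of main results}
For the irreversible reaction, $\M$ is a slow manifold if and only if
\begin{equation}\label{delta}
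\delta:=\frac{k_2}{k_{-1}+k_2}\cdot\frac{e_0}{e_0+K_M}\to0.
\end{equation}
No scaling law or genericity is assumed. For the families \eqref{abc}, a global slow manifold fails to exist exactly on the closed cone $\alpha\le\gamma\le\beta$, see Theorem~\ref{main1}. Theorem~\ref{main2} gives necessary and sufficient conditions for the reversible reaction, and for bounded ranges of concentrations.

The negative statements hold for all blowups that satisfy condition (A) of Section~\ref{sec:main}. This class contains all ordinary weighted blowups and the flat blowups of \cite{KS}. Some restriction is unavoidable, see Remark~\ref{rem:need}.

\subsection{Outline}
Section~\ref{sec:nf} gives a normal form and a trapping region. Section~\ref{sec:main} states the results. We construct the chart in Section~\ref{sec:chart}, derive the obstruction in Section~\ref{sec:obs}, and apply it in Section~\ref{sec:nec}. Section~\ref{sec:log} treats the logarithmic system. The proofs are completed in Section~\ref{sec:complete}, and Section~\ref{sec:disc} compares the results with earlier work.

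\section{A normal form}\label{sec:nf}
By exchanging the roles of $S$ and $P$ we may assume that $k_{-2}\le k_1$. The case of equality is elementary, see Remark~\ref{rem:equal}. We therefore take $0\le k_{-2}<k_1$ and set
\[
r=\frac{k_{-2}}{k_1},\qquad \theta=\frac{k_2+rk_{-1}}{k_2+k_{-1}}\in(r,1),\qquad \ell=\sqrt{(1+r)K_Me_0}.
\]
For $\nu\ge0$, let $e(\nu)$ be the unique positive root of $\nu e(s_0-e_0+e)=K_M(e_0-e)$. It decreases with $\nu$ and satisfies $e_0-s_0<e(\nu)\le e_0$. Put
\[
e_1=e(1)\ \le\ e_*=e(r/\theta)\ \le\ e_2=e(r).
\]
The nullcline $\dot c=0$ meets $\{p=0\}$ at $e=e_1$ and $\{s=0\}$ at $e=e_2$.

The quantity $W=s+rp+(1+r)c$ satisfies $\dot W=-r\dot s-\dot p$. Hence
\begin{align*}
k_1^{-1}\dot W&=re(s_0-e_0+e)-\theta K_M(e_0-e)=(e-e_*)\bigl(re+\theta K_Me_0/e_*\bigr),\\
k_1^{-1}\dot e&=K_Me_0-e\bigl(W+K_M-(1+r)e_0\bigr)-(1+r)e^2.
\end{align*}
We use the time $k_1\ell t$ and the affine coordinates
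\[
x=\frac{(1+r)e}{\ell},\qquad w=\frac{s+rp+K_M-(1+r)e}{\ell}.
\]
Let $x_1,x_*,x_2$ correspond to $e_1,e_*,e_2$. Then \eqref{mm} becomes
\begin{equation}\label{nf}
x'=1-wx-x^2,\qquad w'=-f(x),\qquad f(x):=(x_*-x)(a+bx),
\end{equation}
where
\[
a=\frac{\theta}{(1+r)x_*},\qquad b=\frac r{(1+r)^2}.
\]
The only equilibrium $z_*$ in $\{x\ge0\}$ lies on the nullcline $w=x^{-1}-x$, at $x=x_*$. For $x>0$ we define
\begin{equation}\label{Delta}
D(x)=x+x^{-1},\qquad \Delta(x)=\frac{(x+x_*)(a+bx)}{D(x)^2}.
\end{equation}
The function $\Delta$ will be the local small parameter. The logarithmic velocity $U=x'/x=x^{-1}-w-x$ satisfies
\begin{equation}\label{U}
U'=f-DU.
\end{equation}

\begin{lemma}\label{trap}
Let $\mathcal F$ be the region $x>0$, $x\ne x_*$, $0\le UD/f\le2$.
\begin{enumerate}
\item[(a)] The set $\mathcal F\cap\{x<x_*\}$ is forward invariant. So is $\mathcal F\cap\{x_*<x\le x_+\}$, provided that $\Delta\le\frac1{12}$ on $[x_*,x_+]$. Orbits in these sets converge to $z_*$, with $x$ monotone.
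\item[(b)] Exactly one orbit $\M$ satisfies $x\to0$ and $w\to\infty$ in backward time. It lies in $\mathcal F\cap\{x<x_*\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{U}, the function $\phi=UD/f$ satisfies
\[
\phi'=D(1-\phi-\chi\phi^2),\qquad \chi=\frac{xf_x-f\,xD_x/D}{D^2}.
\]
So $0\le\phi\le2$ is preserved wherever $\chi\ge-\frac14$. Since $|xD_x|\le D$, we always have $|\chi|\le3\Delta$. For $x<x_*$ we also have
\[
\chi\ge\frac{xf_x-f}{D^2}=-\frac{ax_*+bx^2}{D^2}\ge-\frac14,
\]
because $\theta\le1$ gives $D^2-4(ax_*+bx^2)\ge\bigl(\frac{1-r}{1+r}x-x^{-1}\bigr)^2$. In $\mathcal F$ we have $x'=x\phi f/D$, so $x$ moves towards $x_*$ without reaching it. On the $\omega$-limit set $x$ is constant, which forces $U=f=0$. This proves (a).

For (b), consider the orbits that start on the nullcline at $x=1/j$. They cross $\{x=x_*/2\}$ within a compact segment. The crossing times tend to infinity with $j$, since $x'/x$ is bounded. A limit of the crossing points therefore has its whole backward orbit in $\mathcal F$. On this backward orbit $w'\le-ax_*/2$ and $w\le1/x$, so $w\to\infty$ and $x\to0$.

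Any orbit with these limits solves $dx/dw=(x^2+wx-1)/f(x)$. The right hand side increases with $x$ for small $|x|$ and large $w$. Hence two distinct solutions cannot both tend to $0$ as $w\to\infty$.
\end{proof}

We call $\M$ the \emph{manifold from infinity}. For $k_{-2}=0$ it is the orbit studied in \cite{cs,KS}, and it is the only orbit in $\{s,c>0\}$ that comes from $s=\infty$. Indeed, $\{c\ge e_0\}$ is backward invariant and $\dot s>0$ there, so any such orbit has $0<x<x_*$. Then $w\to\infty$ in backward time, and $x$ can remain bounded only if $x\to0$.

\section{Main result}\label{sec:main}
A \emph{regime} is any sequence of parameter values. We usually suppress the index $n$, and all limits are taken as $n\to\infty$. To exclude every sequence of blowups, we must specify what such a sequence can produce.

Let $V_\lambda$ be a smooth family of planar vector fields, with $\lambda$ in an open subset of $\mathbb R^d$. Suppose that it contains each system of the regime, up to an affine change of variables and a positive constant factor. Write $V$ for the extended field with $\lambda'=0$. The systems are \eqref{mm}, unless we refer to the logarithmic system.

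\begin{definition}
A \textnormal{chart} consists of a relatively open subset $O$ of a product of intervals, a diffeomorphism $\Phi$ from the interior of $O$ onto an open subset of the extended phase space, and a smooth function $\rho>0$ on the interior of $O$. We require that $Y=\rho\,\Phi^*V$ extends to a $C^1$ field on $O$ that is tangent to the boundary faces. We put $J=|\det\mathrm d\Phi|$.

A point $Q\in O$ is \textnormal{normally hyperbolic} if $Y(Q)=0$, the linearization at $Q$ has exactly one nonzero eigenvalue (counted with multiplicity), and its eigenvector is tangent to the faces through $Q$.
\end{definition}

\begin{definition}\label{slow}
A sequence of points $z_n$ is \textnormal{slow} if a subsequence lifts to some chart and converges there to a normally hyperbolic point $Q$, and if both $\psi=\rho$ and $\psi=J$ are admissible in the following sense:
\begin{enumerate}
\item[\textnormal{(A)}] The function $Y\log\psi$ has a finite limit at $Q$. Moreover, $Y\log(\psi/q)\to0$ along the lifted sequence, for some product $q$ of real powers of $|s|,|c|,|e|,|p|$ (possibly $q=1$).
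\end{enumerate}
For the logarithmic system, $p$ is omitted. A sequence of sets $\Gamma_n$ is \textnormal{slow} if every sequence $z_n\in\Gamma_n$, with $n$ in any infinite set, is slow.
\end{definition}

\begin{remark}\label{rem:A}
Consider any finite sequence of smooth coordinate changes and weighted blowups, with centres that have normal crossings with the existing faces. Desingularize by powers of the radial variables. Then $\rho$ and $J$ are products of powers of boundary coordinates and of \emph{units}, that is, smooth positive functions on $O$.

Such products satisfy (A) with $q=1$. For a unit, this follows from $Y(Q)=0$. For a boundary coordinate $y$ that vanishes at $Q$, the function $Yy/y$ is continuous. Its value at $Q$ is an eigenvalue with left eigenvector $\mathrm dy$. Since $\mathrm dy$ annihilates the eigenvector of the simple nonzero eigenvalue, this value is $0$.

A flat blowup \cite{flat} adds an exponential $q$ as a new variable, which requires $Yq/q$ to be continuous. Condition (A) then holds whenever $q$ is a monomial in the concentrations times a function of the parameters. All the flat factors in \cite{KS} are of this kind. Any other exponential is also allowed if $Yq/q$ vanishes at $Q$.
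\end{remark}

\begin{remark}\label{rem:need}
Without a restriction on flat factors, every regular orbit would be locally slow. In flow box coordinates $\dot x=1$, $\dot y=0$, $x<0$, put $y=\e^{x/\epsilon}y_1$ and multiply the field by $\epsilon$. The result is $\dot x=\epsilon$, $\dot y_1=-y_1$.
\end{remark}

In \cite[Definition 1]{KS}, a \emph{global slow manifold} is an invariant curve from $s=\infty$ to the equilibrium that converges, after blowups of the logarithmic system in $(u,v,\epsilon)$, to a connected normally hyperbolic critical curve. We understand these blowups to satisfy (A), and their charts to cover the curve. In particular, every sequence of its points with $(u,v)$ bounded and $\epsilon\to0$ is slow.

\begin{theorem}\label{main1}
Let $k_{-2}=0$.
\begin{enumerate}
\item[(a)] In any regime, $\M$ is slow if and only if $\delta\to0$. An equivalent condition is
\[
\min\left(\frac{k_2}{k_{-1}},\frac{k_1e_0}{k_2}\right)\to0.
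\]
\item[(b)] Fix any $(\alpha,\beta,\gamma)\in\mathbb R^3$. If $\gamma<\alpha$ or $\beta<\gamma$, then $\M$ is a global slow manifold in the sense of \cite{KS}. If $\alpha\le\gamma\le\beta$, then no admissible sequence of blowups gives a global slow manifold.
\end{enumerate}
\end{theorem}

The orbit $\M$ begins outside the physical polygon $\mathcal P=\{s,c,e,p\ge0\}$, so we also consider bounded curves. Let $\Gamma\subset\{x\ge0\}$ be a connected, forward invariant curve that contains $z_*$.
\begin{itemize}
\item $\Gamma$ \emph{spans} an interval $I$ if $w$ takes on $\Gamma$ all the values $x^{-1}-x$ with $x\in I$.
\item $\Gamma$ \emph{crosses} $\mathcal P$ if $\Gamma\subset\mathcal P$ and $\Gamma$ meets both $\{p=0,\ \dot c\le0\}$ and $\{s=0,\ \dot c\ge0\}$.
\end{itemize}
The sign conditions prevent $\Gamma$ from reaching the boundary early along a fast fibre.

\begin{theorem}\label{main2}
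Consider any regime with $0\le k_{-2}<k_1$, and let $\Delta$ be given by \eqref{Delta}.
\begin{enumerate}
\item[(a)] $\M$ is slow if and only if $\Delta(\min(x_*,1))\to0$.
\item[(b)] Let $I\subset(0,\infty)$ be a compact interval that contains $x_*$ and may depend on $n$. A slow curve spanning $I$ exists if and only if $\max_I\Delta\to0$.
\item[(c)] A slow curve crossing $\mathcal P$ exists if and only if $\Delta(x_\dagger)\to0$, where $x_\dagger$ is the point of $[x_1,x_2]$ closest to $1$.
\end{enumerate}
Whenever one of these conditions holds, the curve can be chosen to converge uniformly, in the single chart \eqref{univ}, to a compact critical manifold with nontrivial eigenvalue $-1$.
\end{theorem}

\section{A single chart for all slow regimes}\label{sec:chart}
We regard \eqref{nf} as a family with parameters $(x_*,a,b)\in(0,\infty)\times\mathbb R^2$ and set
\[
\xi=\frac UD,\quad y_1=\frac x{x+x_*},\quad y_2=\frac{x^2}{1+x^2},\quad
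\Delta_1=\frac{a(x+x_*)}{D^2},\quad \Delta_2=\frac{bx(x+x_*)}{D^2}.
\]
Thus $\Delta=\Delta_1+\Delta_2$. These formulas map $\{x,x_*>0\}$ diffeomorphically onto the interior of $O=\mathbb R\times[0,1]^2\times\mathbb R^2$. We take $\rho=1/D$. Then $\dot x=x\xi$ and $\dot D=(2y_2-1)\xi D$, and \eqref{U} gives
\begin{equation}\label{univ}
\begin{aligned}
\dot\xi&=-\xi-(2y_2-1)\xi^2+(1-2y_1)(\Delta_1+\Delta_2),\\
\dot y_1&=y_1(1-y_1)\xi,\qquad\qquad\ \ \dot y_2=2y_2(1-y_2)\xi,\\
\dot\Delta_1&=(y_1+2-4y_2)\xi\Delta_1,\qquad \dot\Delta_2=(y_1+3-4y_2)\xi\Delta_2.
\end{aligned}
\end{equation}

\begin{lemma}\label{exist}
The square $\mathcal C=\{\xi=\Delta_1=\Delta_2=0\}\subset O$ consists of normally hyperbolic points with eigenvalue $-1$. If $\Gamma_n\subset\mathcal F\cup\{z_*\}$ and $\sup_{\Gamma_n}\Delta\to0$, then $\Gamma_n$ converges uniformly to $\mathcal C$ and is slow.
\end{lemma}
\begin{proof}
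On $\mathcal C$ the eigenvalues are $-1,0,0,0,0$. The first has the eigenvector $\bigl(1,-y_1(1-y_1),-2y_2(1-y_2),0,0\bigr)$, which is tangent to the faces. On $\Gamma_n$ we have $|\xi|\le2|f|/D^2\le2\Delta$ and $0\le\Delta_i\le\Delta$. This gives the convergence.

The Jacobian of $(x,x_*,w,a,b)\mapsto(y_2,y_1,\xi,\Delta_1,\Delta_2)$ is triangular, so
\[
J^{-1}=\frac{2y_2(1-y_2)}x\cdot\frac{y_1^2}x\cdot\frac1D\cdot\frac{x(x+x_*)^2}{D^4}.
\]
Here $x^2=y_2/(1-y_2)$, $D^{-2}=y_2(1-y_2)$ and $x+x_*=x/y_1$. Up to a constant, $\rho$ and $J$ are therefore products of powers of $y_1$, $y_2$ and $1-y_2$. By Remark~\ref{rem:A}, they satisfy (A).
\end{proof}

\section{An obstruction for all blowups}\label{sec:obs}
The next lemma holds for both \eqref{mm} and \eqref{log}. The unit of time may depend on $n$.

\begin{lemma}\label{obs}
Let $z_n(t)$ be solutions of the systems $V_n$ on a fixed interval around $t=0$. Suppose that $g_n(t)=\dv V_n(z_n(t))$ converges uniformly to $g(t)$, with $g(0)\ne0$. Suppose also that the concentrations in \textnormal{(A)} have bounded logarithmic derivatives at $t=0$. If the sequence $z_n(0)$ is slow, then $1/g$ is an affine function of $t$ near $0$.
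\end{lemma}
\begin{proof}
Pass to the subsequence and the chart of Definition~\ref{slow}. The change of variables formula for the divergence gives
\begin{equation}\label{liou}
\dv Y=\rho\dv V+Y\log\rho-Y\log J.
\end{equation}
By (A), the functions $\rho\dv V$ and $Y\log\rho$ have finite limits $A$ and $B$ at $Q$. Let $\tau$ be the time of $Y$, and put $\rho_n(t)=dt/d\tau$ along the lifted solution. This is a constant multiple of $\rho$, so
\begin{equation}\label{rho}
\rho_ng_n=\rho\dv V,\qquad \frac{d\rho_n}{dt}=\frac{d\log\rho_n}{d\tau}=Y\log\rho.
\end{equation}
In particular, $\rho_n(0)\to\rho_*:=A/g(0)$.

Suppose that $A=0$. Then $\rho_n(0)\to0$. For every monomial $q$ we get $Y\log q=\rho_n(0)\,\mathcal O(1)\to0$ along the lifted sequence. By (A), all terms on the right of \eqref{liou} tend to $0$. This is impossible, since $\dv Y(Q)$ equals the nonzero eigenvalue. Hence $A\ne0$ and $\rho_*>0$.

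Since $Y(Q)=0$, the lifted solutions converge to $Q$ uniformly for $|\tau|\le1$. By \eqref{rho}, $\rho_n$ stays bounded away from $0$ there. So this interval covers a fixed interval $|t|\le t_0$, on which \eqref{rho} gives $\rho_n(t)\to\rho_*+Bt$ and $(\rho_*+Bt)g(t)=A$.
\end{proof}

\begin{lemma}\label{eq}
If the equilibria $z_*$ form a slow sequence, then the linearization at $z_*$ satisfies $\det/\operatorname{tr}^2\to0$. For \eqref{nf}, this means that $\Delta(x_*)\to0$.
\end{lemma}
\begin{proof}
At the lift of $z_*$, the eigenvalues of $Y$ are a common multiple of the two planar eigenvalues, together with zeros. In the limit exactly one of them is nonzero. For \eqref{nf} we have $\det=x_*(a+bx_*)$ and $\operatorname{tr}=-D(x_*)$.
\end{proof}

\section{Necessity of the criterion}\label{sec:nec}
Let $\Lambda=w+2x$ be the negative of the divergence of \eqref{nf}. Then
\[
x'=1-x\Lambda+x^2,\qquad \Lambda'=2x'-f(x).
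\]
For $x\ge0$ and $\Lambda>0$, define
\[
\hat x=x+\Lambda^{-1},\qquad \Theta=\frac{(\hat x+x_*)(a+b\hat x)+|x'|}{\Lambda^2}.
\]
With $\Theta=\infty$ for $\Lambda\le0$, this is a continuous map from $\{x\ge0\}$ to $(0,\infty]$. If $\Theta\le1$, then $1+x^2\le x\Lambda+\Lambda^2$, and therefore
\begin{equation}\label{apriori}
x\le2\Lambda,\qquad \Lambda^{-2}\le3.
\end{equation}

\begin{lemma}\label{compare}
Define $\bar x>0$ by $w=\bar x^{-1}-\bar x$. If $\Theta\le\frac18$, then $\Delta(\bar x)\le18\,\Theta$.
\end{lemma}
\begin{proof}
We have $D(\bar x)=w+2\bar x$ and $D(\bar x)^2=w^2+4=\Lambda^2+4x'\ge\Lambda^2/2$. It follows that $\bar x-x=2x'/(D(\bar x)+\Lambda)$. By \eqref{apriori}, $x'\le1+x\Lambda$, so $\bar x\le3\hat x$. Now insert these bounds into \eqref{Delta}.
\end{proof}

\begin{proposition}\label{spread}
Let $\Gamma_n\subset\{x\ge0\}$ be connected, forward invariant and slow. If $\inf_{\Gamma_n}\Theta\to0$, then $\sup_{\Gamma_n}\Theta\to0$.
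\end{proposition}
\begin{proof}
Suppose not. Pass to a subsequence on which $\sup\Theta>\vartheta_0>0$, $b\to b_\infty$ and $\Theta(z_*)\to\Theta_*\in[0,\infty]$. Choose $0<\vartheta<\min(\vartheta_0,\frac14)$, different from $\Theta_*$, so small that
\begin{equation}\label{poly}
b_\infty(1+\kappa)^2+\kappa(1+2\kappa)\ne0\qquad\text{for }0<|\kappa|\le2\vartheta.
\end{equation}
By connectedness, for large $n$ there is $z_n\in\Gamma_n$ with $\Theta(z_n)=\vartheta$.

\emph{Step 1: Rescaling.} Let $x_n,\hat x_n,\Lambda_n$ be the values at $z_n$. Put $x=\hat x_ny$ and $\Lambda=\Lambda_nL$, and multiply time by $\Lambda_n$. The solution through $z_n$ satisfies
\begin{equation}\label{resc}
y'=d_0-yL+d_1y^2,\qquad L'=2d_1y'-\Pi(y),\qquad (y,L)(0)=(1-d_0,1).
\end{equation}
Here $d_0=1/(\hat x_n\Lambda_n)\le1$, and $d_1=\hat x_n/\Lambda_n\le5$ by \eqref{apriori}. Moreover,
\[
\Pi(y)=\frac{f(\hat x_ny)}{\Lambda_n^2}=\pi_0+\pi_1y-\pi_2y^2,\qquad 0\le\pi_0\le d_0d_1,\qquad \pi_2=bd_1^2.
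\]
The equation $\Theta(z_n)=\vartheta$ reads
\begin{equation}\label{norm}
\vartheta=\pi_0+\pi_2+\sqrt{\pi_1^2+4\pi_0\pi_2}+d_1|y'(0)|.
\end{equation}
So all coefficients are bounded. Along a subsequence they converge, and the solutions converge in $C^1$ on a fixed interval. From now on $y,L,d_i,\pi_i$ denote the limits. The displayed relations persist, and $y$ and $L$ are analytic.

\emph{Step 2: $y$ is not constant.} Suppose that it is. Then $y>0$, since $y(0)=0$ would give $y'(0)=d_0=1$. By \eqref{resc}, $L$ is constant and $\Pi(y)=0$. By \eqref{norm}, $\Pi$ is not the zero polynomial. Its positive root $y$ is thus a limit of roots of the approximating polynomials, which gives $x_n/x_*\to1$. Also, $D/\Lambda-1=x'/(x\Lambda)$ tends to $y'(0)/y(0)=0$ at $z_n$. Hence $\Lambda_n/D(x_*)\to1$. Since $\Lambda=D(x_*)$ at $z_*$, we obtain $\Theta_*=\vartheta$, contrary to the choice of $\vartheta$.

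\emph{Step 3: Applying the obstruction.} We claim that each concentration, multiplied by a suitable constant, converges along a subsequence in $C^1$ to an analytic function that is not identically zero. For $e$ and $c$ this follows from Step 2, because they are nonzero affine functions of the rescaled $x$.

Let $\hat c_n$ be the normalized $c$. In the rescaled time, $s$ and $p$ solve equations of the form
\[
q'=-m_n(t)q+C_n\hat c_n(t),\qquad C_n>0.
\]
Here $m_n$ converges to $d_1y/(1+r)$ for $s$ and to $rd_1y/(1+r)$ for $p$, with $r$ replaced by a limit value. Normalize $(q(0),C_n)$ to a unit vector and pass to the limit. The limit solution has a nonzero initial value or a nonzero forcing. This proves the claim.

Choose a small $t_1>0$ at which $L$ and the four limit functions are nonzero. The points $z_n(t_1)$ belong to $\Gamma_n$, so Lemma~\ref{obs} applies with $g=-L$. By analyticity, there is a constant $\kappa$ with $L'=\kappa L^2$ on the whole interval. Thus
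\begin{equation}\label{conic}
\kappa L^2=2d_1(d_0-yL+d_1y^2)-\Pi(y).
\end{equation}
Evaluating at $t=0$ and using \eqref{norm}, we find $|\kappa|\le2\vartheta$.

\emph{Step 4: The relation \eqref{conic} is impossible.} If $\kappa=0$, then $L=1$, and \eqref{conic} is a polynomial identity in $y$ by Step 2. Its quadratic coefficient is $(2+b_\infty)d_1^2$. So $d_1=0$ and $\Pi=0$, which contradicts \eqref{norm}.

If $\kappa\ne0$ and $d_1=0$, then $\pi_0=\pi_2=0$ and $\pi_1\ne0$. Hence $y=-\kappa L^2/\pi_1$ and $y'=2\kappa Ly$. The first equation of \eqref{resc} becomes $(1+2\kappa)Ly=d_0$. Since $Ly$ is not constant, $\kappa=-\frac12$. This contradicts $|\kappa|\le2\vartheta$.

Finally, let $\kappa\ne0$ and $d_1>0$. By \eqref{conic}, $y$ is an algebraic function of $L$, and it satisfies
\[
\kappa L^2\frac{dy}{dL}=d_0-yL+d_1y^2.
\]
Both equations persist under analytic continuation to $L=\infty$. By \eqref{conic}, the Puiseux expansion there has the form $d_1y=\eta L+o(L)$. The leading terms of the two equations give
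\[
\kappa=(2+b_\infty)\eta^2-2\eta,\qquad \kappa\eta=\eta^2-\eta.
\]
The first shows that $\eta\ne0$, so $\eta=1+\kappa$. Substitution into the first now contradicts \eqref{poly}.
\end{proof}

\section{The logarithmic system}\label{sec:log}
In this section $k_{-2}=0$, and we choose units in which $k_1=K_Me_0=1$. Then
\[
x=e,\qquad x_*=e_0,\qquad f=\theta K_Mc=\theta\left(1-\frac x{e_0}\right),\qquad \delta=\frac{\theta x_*^2}{1+x_*^2}.
\]

\subsection{The case $\delta\to0$}
\begin{lemma}\label{logpos}
If $\delta\to0$ along the family \eqref{abc}, then $\M$ is a global slow manifold in the sense of \cite{KS}.
\end{lemma}
\begin{proof}
Put
\[
\zeta=\frac{K_Mc}{es},\qquad h=\frac s{K_M},\qquad \omega=\sqrt{\frac{K_M}{K_M+e_0}},\qquad \sigma=\omega h.
\]
Then $c/e_0=\zeta h/(1+\zeta h)$ and $x'=K_Mc(1-\zeta^{-1})$. Lemma~\ref{trap} gives $0\le x'\le2xf/D$ on $\M$, and therefore
\begin{equation}\label{zeta}
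0\le1-\zeta^{-1}\le2\delta\qquad\text{on all of }\M.
\end{equation}
We have $c'=es(1-\zeta)$ and $s'=-es(1-\zeta+\theta\zeta)$. After division by $N=K_M+\zeta(s+e)$, the system becomes
\begin{equation}\label{sz}
\frac{\dot s}s=-\frac{(1-\omega^2)(1-\zeta)+\delta\zeta}R=:F,\qquad
\dot\zeta=1-\zeta+\frac{\delta\zeta^2}R=:G,
\end{equation}
where $R=(\omega+\zeta\sigma)^2+(1-\omega^2)\zeta\ge\min(1,\zeta)$. For $\zeta>0$ and $0\le\omega\le1$, the functions $F$ and $G$ are smooth in $(\sigma,\zeta,\omega,\delta)$ up to $\sigma=0$. They are also smooth in $\sigma^{-1}$ at $\sigma=\infty$.

Let $m_1=\epsilon\log(K_M/s_0)$ and $m_2=m_1-\epsilon\log\omega$. Then $h=\e^{(u-m_1)/\epsilon}$ and $\sigma=\e^{(u-m_2)/\epsilon}$. The functions $m_1,m_2,\omega,\theta,\delta$ are smooth for $\epsilon\ge0$, and $\delta$ is flat at $0$. We perform the following blowups, of the types used in \cite{KS}.
\begin{enumerate}
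\item Blow up $(u-m_1,v,\epsilon)=0$ to a sphere. Then blow up the edges $\{v=0,\,u>m_1\}$ and $\{v=u-m_1<0\}$ of $\{\epsilon=0\}$ to cylinders. The three relevant charts are
\begin{alignat*}{3}
u&=m_1+r_1,&\qquad \epsilon&=r_1\epsilon_1,&\qquad v&=\epsilon v_2,\\
u&=m_1+\epsilon u_2,&&&v&=\epsilon v_2,\\
u&=m_1-r_3,&\epsilon&=r_3\epsilon_3,&v&=u-m_1+\epsilon v_3.
\end{alignat*}
\item In the first chart, apply the flat blowup $v_2=h^{-1}v_1$, where $h^{-1}=\e^{-1/\epsilon_1}$.
\item If $\beta>\max(\alpha,\gamma)$, then $m_1<m_2<\beta$ at $\epsilon=0$. In this case, also blow up $(u-m_2,\epsilon)=0$ and $(u-\beta,\epsilon)=0$, leaving $v_1$ unchanged.
\end{enumerate}
Near every point of these charts, each of $h$, $\sigma$ and $s/(e_0+K_M)$ is smooth or has a smooth reciprocal. Moreover,
\[
v_1=-h\log\Bigl(1+\frac1{\zeta h}\Bigr),\quad v_2=-\log\Bigl(1+\frac1{\zeta h}\Bigr),\quad v_3=\log\frac{\zeta}{1+\zeta h}.
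\]
Each expression is smooth in its chart and has nonzero $\zeta$-derivative. So $\zeta$ can replace $v_i$ as a coordinate near $\zeta=1$.

The field $\epsilon\partial_u$ lifts smoothly to every chart. For instance, it equals $r_1\epsilon_1\partial_{r_1}-\epsilon_1^2\partial_{\epsilon_1}$ in the first chart and $\partial_{u_2}$ in the second. Hence \eqref{sz} defines the smooth field $Y=F\,\epsilon\partial_u+G\,\partial_\zeta$. The set $\{\epsilon=0,\ \zeta=1\}$ is a connected curve of normally hyperbolic equilibria with eigenvalue $-1$. By \eqref{zeta}, $\M$ converges to it.

It remains to check (A). Up to a function of $\epsilon$, we have $\rho=\Sigma/N$. Here $\Sigma$ is $e_0+K_M+s$ times a unit, and $N=(e_0+K_M)R/(1+\zeta h)$. Locally, $\rho$ and $J$ are therefore products of units, functions of $\epsilon$, powers of boundary coordinates and a power of $s$. Since $Y\log s=F$ is smooth, (A) holds.
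\end{proof}

\subsection{The case $\delta\not\to0$}
\begin{lemma}\label{logneg}
If $\delta\not\to0$ along the family \eqref{abc}, then $\M$ contains a sequence of points with $(u,v)$ bounded and $\epsilon\to0$ that is not slow for the logarithmic system.
\end{lemma}
\begin{proof}
Choose a sequence with $\theta\to\theta_\infty>0$ and $e_0\to e_\infty\in(0,\infty]$. The systems \eqref{nf} then converge. By Lemma~\ref{trap}, we have on $\M$
\begin{equation}\label{asy}
0\le x'\le2x^2,\qquad s=x^{-1}-K_M+\mathcal O(x),\qquad s'=\mathcal O(1),
\end{equation}
uniformly for small $x$. Fix a small $x_0>0$ and take $z_n\in\M$ with $x=x_0$. At these points $v\to0$ and $u\to\frac12(\beta+\max(\alpha,\gamma))$, and the logarithmic derivatives of $s,c,e$ are bounded.

Along a subsequence, the solutions through $z_n$ converge to a solution of the limit system. It exists for all $t\le0$ and satisfies \eqref{asy}. On it $w'\le-\theta_\infty(1-x_0/e_\infty)<0$, so $x\to0$ as $t\to-\infty$. In the coordinates $(u,v)$,
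\[
\dv(X/\Sigma)=-\frac{K_Sc/s+e_0s/c}\Sigma+X(1/\Sigma).
\]

Suppose first that $e_\infty<\infty$. Along the limit solution, \eqref{asy} gives
\[
e_0s/c=x^{-1}+\mathcal O(x),\qquad \Sigma=2x^{-1}+2e_\infty+\mathcal O(x),\qquad X\Sigma=\mathcal O(1).
\]
The limit divergence is therefore $g=-\frac12+\frac12e_\infty x+\mathcal O(x^2)$. Since $\Sigma\ge e_\infty$, the time of $X/\Sigma$ also runs to $-\infty$.

Suppose next that $e_\infty=\infty$. Then $\Sigma/e_0\to2$ in $C^1$ on compact subsets of the $(x,w)$-plane where the limit of $s$ is positive. We use the time of $2e_0X/\Sigma$ and obtain $g=-s-(1-\theta_\infty)/s$.

In both cases $g\ne0$ for $t\le0$, provided that $x_0$ is small. The function $1/g$ is analytic and nonconstant, and it has a finite limit as $t\to-\infty$. So it is not affine near $0$, and Lemma~\ref{obs} shows that $z_n$ is not slow.
\end{proof}

\section{Completing the proofs of Theorems \ref{main1} and \ref{main2}}\label{sec:complete}
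For $x\le1$, the function $\Delta$ lies between $\frac14$ and $1$ times the increasing function $x^2(x+x_*)(a+bx)$. For $x\ge1$, the same holds with the decreasing function $x^{-2}(x+x_*)(a+bx)$. If $x_I$ is the point of an interval $I$ closest to $1$, it follows that
\begin{equation}\label{sup}
\Delta(x_I)\le\sup_I\Delta\le4\Delta(x_I).
\end{equation}

\emph{Theorem~\ref{main2}(a).} Sufficiency follows from \eqref{sup} and Lemmas~\ref{trap} and~\ref{exist}. Conversely, let $\M$ be slow. For fixed parameters we have $\Lambda=D-U\sim x^{-1}$ on $\M$ as $x\to0$, so $\inf_\M\Theta=0$. Proposition~\ref{spread} gives $\sup_\M\Theta\to0$. On $\M$, the variable $\bar x$ takes all values in $(0,x_*)$. Lemma~\ref{compare} therefore gives $\sup_{(0,x_*]}\Delta\to0$.

\emph{Theorem~\ref{main2}(b).} Suppose that $\max_I\Delta\to0$. Let $\Gamma$ consist of $z_*$ and the forward orbits of the two nullcline points over the ends of $I$. This curve spans $I$, and it is slow by Lemmas~\ref{trap} and~\ref{exist}. Conversely, let $\Gamma$ be slow and span $I$. At $z_*$ we have $\hat x\le2x_*$, so $\Theta(z_*)\le3\Delta(x_*)\to0$ by Lemma~\ref{eq}. Proposition~\ref{spread} and Lemma~\ref{compare} now give $\max_I\Delta\to0$.

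\emph{Theorem~\ref{main2}(c).} The polygon $\mathcal P$ is forward invariant, so the curve just constructed for $I=[x_1,x_2]$ crosses it. Conversely, every crossing curve spans $[x_1,x_2]$. Indeed, on the side $p=0$ we have $\ell w=\text{const}-re$, and $\dot c\le0$ means $e\le e_1$. On the side $s=0$ we have $\ell w=\text{const}-e$, and $\dot c\ge0$ means $e\ge e_2$. The claim follows from (b) and \eqref{sup}.

\emph{Theorem~\ref{main1}.} For $r=0$ we have $\Delta(x)=\theta(1+x/x_*)x^2/(1+x^2)^2$ and $x_*^2=e_0/K_M$. Hence
\[
\tfrac14\delta\le\Delta(\min(x_*,1))\le2\delta.
\]
With $\mu=\min(k_2/k_{-1},k_1e_0/k_2)$, we also have $(\mu/(1+\mu))^3\le\delta\le\mu$. Part (a) thus follows from Theorem~\ref{main2}(a). For the family \eqref{abc}, $\mu\to0$ exactly when $\gamma<\alpha$ or $\beta<\gamma$. Since $\M$ is the only orbit from $s=\infty$, part (b) follows from Lemmas~\ref{logpos} and~\ref{logneg}.\qed

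\begin{remark}\label{rem:equal}
If $k_{-2}=k_1$, then the equation for $c$ decouples, and the invariant line $c=c_*$ through the equilibrium crosses $\mathcal P$. The ratio of the eigenvalues at the equilibrium is $\nu_0=e_*/(e_*+s_0-c_*+K_M)<1$. A slow crossing curve exists if and only if $\nu_0\to0$. Necessity follows from Lemma~\ref{eq}. For sufficiency, put $s=s_*+s_0\bar s$ and $c=c_*+\eta\bar c$. After scaling time we obtain
\[
\bar s'=-\nu_0\bar s+\nu_1\bar c+\nu_2\bar s\bar c,\qquad \bar c'=-\bar c+\nu_2\bar c^2.
\]
Here $\nu_1$ and $\nu_2$ are proportional to $\eta$, so they tend to $0$ if $\eta$ is chosen small enough. This is a chart with $\rho=J=1$ and critical manifold $\bar c=0$.
\end{remark}

\section{Discussion}\label{sec:disc}
For the boundaries listed in the discussion of \cite{KS}, Theorem~\ref{main1} gives the following answers.
\begin{center}
\begin{tabular}{llll}
Boundary&Exponents&Classical regime&Global slow manifold\\\hline
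(B1)&$\alpha=\gamma>\beta$&standard QSSA&yes\\
(B2)&$\alpha=\beta>\gamma$&total QSSA&yes\\
(B3)&$\alpha=\gamma<\beta$&reverse QSSA&no\\
(B4)&$\beta=\gamma>\alpha$&&no\\
common line&$\alpha=\beta=\gamma$&&no
\end{tabular}
\end{center}

The negative answer on (B3) is consistent with the use of the reverse QSSA when the enzyme is in excess. Let $k_{-2}=0$. If $s_0\ge e_0-K_M$, then the condition of Theorem~\ref{main2}(c) is again $\delta\to0$. If $s_0<e_0-K_M$, it is the weaker condition
\[
\frac{Ke_0}{(e_0-s_0-K_M)^2+4K_Me_0}\to0.
\]

Weak reversibility can destroy a slow manifold. Take $k_1=1$, $k_{-1}=\eta$, $k_2=\eta^2$, $e_0=\eta^{-1}$ and $s_0=2\eta^{-1}$, with $\eta\to0$. For $k_{-2}=0$ we have $\delta\to0$. For $k_{-2}=\eta$ we find $x_*\sim2\eta$, $x_2\to1$, $a\to1$ and $b\to0$. Then $\M$ is still slow, and the ratio of the eigenvalues at the equilibrium tends to $0$. However, $\Delta(x_\dagger)\to\frac14$, so no slow curve crosses $\mathcal P$.

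\subsection{Comparison with previous work}
\textbf{Tropicalization and blowup.} The problem and its generic classification are due to Kristiansen and Szmolyan \cite{KS}. The blowups in Lemma~\ref{logpos} follow theirs, and the coordinate $\zeta$ lets us treat all positive cases together. The use of small quantities as additional variables in \eqref{univ} follows the idea of \cite{flat}. In the case (iii2), Lemma~\ref{logneg} places the obstruction at $u=\frac12(\beta+\gamma)$, which is where \cite{KS} found regular flow. Lemma~\ref{obs} shows that no other admissible blowup removes it.

\textbf{Classical small parameters.} Segel and Slemrod \cite{ss} derived a small parameter for the standard QSSA from time scale estimates. For $r=0$, our variable $W$ is the total substrate of Borghans, de Boer and Segel \cite{bbs}. Products of the type \eqref{delta} occur in the long-time error estimates for the total QSSA by Eilertsen, Schnell and Walcher \cite{es,esw2}, and we do not claim the quantity $\delta$ as new. Our contribution is that its smallness is necessary and sufficient for a slow manifold after blowup. Calder and Siegel \cite{cs} constructed $\M$ in the irreversible case by means of fences. Lemma~\ref{trap} uses this method with a different fence.

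\textbf{The reversible reaction.} Tzafriri and Edelman \cite{te} developed a total QSSA for reversible kinetics. Goeke, Walcher and Zerz \cite{gwz} characterized the parameter values that admit a Tikhonov--Fenichel reduction, and \cite{esw1} derives small parameters near such values from ratios of eigenvalues. Lapuz and Wechselberger \cite{lw} catalogue the reductions for a discrete set of scalings. The reductions in these last three works concern a fixed scale of the variables. Theorem~\ref{main2} covers all scales and all sequences of parameters, and it also decides non-existence.

\end{document}
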